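\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Sharp Sample Complexity for Heavy-Tailed Measurements]{Sharp Sample Complexity of Dictionary-Sparse Recovery From Heavy-Tailed Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Signals that are $s$-sparse in a suitable dictionary with $n$ atoms can be recovered by $\ell_1$-synthesis from $O(s\log(\e n/s))$ random measurements. For heavy-tailed measurements, the existing guarantees ask for a logarithmic number of well-behaved moments, and they do not match the known counterexamples.

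We prove a guarantee for every finite-variance distribution that satisfies a small-ball condition on sparse signals. If the moments grow like $u^\alpha$ up to an arbitrary order $p\ge2$, then
\[
m\gtrsim s\log(\e n/s)+\sqrt s\,p^\alpha n^{1/p}
\]
measurements suffice. This is optimal for all $s\ge2$ and $2\le p\le\log n$. In particular, the Gaussian rate $m_0=s\log(\e n/s)$ is attained with $2\log n/\log m_0$ sub-Gaussian moments, and the constant $2$ is sharp. This closes the $\log\log n$ gap left by Lecu\'e and Mendelson.

For matrices with i.i.d.\ entries, we prove a converse for each individual distribution. It determines the sample complexity of basis pursuit up to constant factors in $m$ and $n$, and gives a tail condition that is necessary and sufficient for the Gaussian rate.
\end{abstract}

\maketitle

\section{Introduction}
Compressed sensing \cite{CRT06,Don06} seeks to reconstruct a structured signal $z_0\in\R^d$ from data $y=\Phi z_0+w$, where $\Phi\in\R^{m\times d}$ has few rows and the noise satisfies $\|w\|_2\le\varepsilon$. This paper determines how the required number of rows depends on their tails.

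\subsection{Recovery of Sparse Signals}
Basis pursuit returns the vector of least $\ell_1$-norm that is consistent with the data. With Gaussian measurements, it recovers all $s$-sparse vectors of $\R^n$ once $m\gtrsim s\log(\e n/s)$, and for $s\ge2$ no matrix achieves a smaller order \cite{FR13,FPRU10}. We call this order the \emph{Gaussian rate}.

Lecu\'e and Mendelson \cite[Theorem A]{LM17} obtained the Gaussian rate from a small-ball condition and about $\log n$ sub-Gaussian moments. They also showed that $c\log n/\log\log n$ such moments are not enough when $s=1$ \cite[Theorem C]{LM17}. The range in between was left open.

\subsection{Recovery of Dictionary-Sparse Signals}
More generally, let $z_0=Dx_0$, where $D=[d_1,\dots,d_n]\in\R^{d\times n}$ is a possibly over-complete dictionary and $x_0$ is nearly sparse. The \emph{$\ell_1$-synthesis method} computes
\begin{equation}\label{eq:synth}
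\hat x\in\arg\min\{\|x\|_1:\ \|\Phi Dx-y\|_2\le\varepsilon\},\qquad \hat z=D\hat x .
\end{equation}
Its analysis rests on the following properties, applied to $A=\Phi D$.

\begin{definition}
A matrix $A$ with $n$ columns has the \emph{null space property (NSP)} of order $s$ if $\|v_T\|_1<\|v_{T^c}\|_1$ whenever $v\in\ker A\setminus\{0\}$ and $|T|\le s$. It has the \emph{robust NSP} of order $s$ with constants $\gamma\in(0,1)$ and $\tau>0$ if $\|Av\|_2\ge1/\tau$ on
\[
S_\gamma=\{v:\ \|v\|_2=1,\ \|v_T\|_2\ge\gamma s^{-1/2}\|v_{T^c}\|_1\text{ for some }|T|\le s\}.
\]
\end{definition}

The robust NSP implies the NSP, which is equivalent to the exact recovery of all $s$-sparse vectors by basis pursuit.

Our starting point is the main theorem of Abdalla and K\"ummerle \cite[Theorem 1]{AK21}. Suppose that $D$ has bounded columns and the robust NSP, and that the rows of $\sqrt m\,\Phi$ are i.i.d., centered, and satisfy a small-ball condition on the whole sphere. If the $L^u$-norms of all their marginals are $O(u^\alpha)$ for $u\lesssim\log(\e n/s)$, where $\alpha\ge1/2$, then $\Phi D$ has the robust NSP with high probability once
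\begin{equation}\label{eq:AK}
m\gtrsim s\log(\e n/s)+\log^{2\alpha-1}(\e n/s).
\end{equation}
Two questions remain.
\begin{enumerate}
\item[(Q1)] \emph{How many measurements are needed if only $p$ moments are available?}
\item[(Q2)] \emph{Which feature of a given distribution determines its sample complexity?}
\end{enumerate}

\subsection*{Our Contribution}
Theorem~\ref{thm:main} bounds the sample complexity of \eqref{eq:synth} by an explicit functional of the tails. It needs no centering and no moment beyond the second, and it uses the small-ball condition only on sparse signals. Its bound on the signal error does not contain the factor $\|D\|$ that appears in \cite{AK21,CCL20}.

Corollaries~\ref{cor:moments} and~\ref{cor:sharp} answer (Q1) with the matching upper and lower bounds stated in the abstract. For $s=n^\delta$, the Gaussian rate thus needs only $2/\delta$ moments instead of about $\log n$. Under the hypotheses of \cite{AK21} themselves, the second term in \eqref{eq:AK} is replaced by $\sqrt s\log^\alpha(\e n/s)$. This is the geometric mean of the two terms in \eqref{eq:AK}, and the resulting bound is optimal. Theorem~\ref{thm:iid} answers (Q2) for matrices with i.i.d.\ entries.

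Section~\ref{sec:prelim} introduces the tail functional. Section~\ref{sec:dict} contains the results for dictionaries and Section~\ref{sec:iid} the converse results. All proofs are in Section~\ref{sec:proofs}.

\subsection{Related Works}
Sub-Gaussian measurements for \eqref{eq:synth} were treated in \cite{RSV08,CCL20}; see \cite{CKW24} for a survey. For $D=I$, Dirksen, Lecu\'e and Rauhut \cite{DLR18} proved a bound of the form \eqref{eq:AK} from $\log n$ moments. In the opposite direction, \cite[Theorem C$'$]{LM17} constructs a law with $p$ sub-Gaussian moments that needs $m\gtrsim\sqrt p\,(n/\log n)^{1/p}$ for $s=1$. Mendelson \cite{Men17} obtained $m\gtrsim\sqrt p\,n^{1/p}$ for $s=2$ and normalized columns. These lower bounds concern specially built laws and do not grow with $s$. The recent papers \cite{FXZT26,Zha26} show that, for general sets, a small-ball condition alone does not give the Gaussian sample complexity. Wei \cite{Wei18} handles heavy tails by truncating the measurements inside the estimator. In our work the estimator is unchanged.

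Several ingredients of our proofs have precedents. The passage from sparse to compressible vectors by Maurey's empirical method follows Oliveira \cite{Oli16} and \cite[Lemma 2.7]{LM17}, where the Euclidean norms of all columns are controlled. We discard some rows and columns and control a truncated square instead. Our lower bound uses the packing argument of \cite{FPRU10}, the idea from \cite{LM17} of cancelling a row with one large entry, and a quotient property in the spirit of \cite{LPRT05,KKR18,Men17}. We add a change of measure, which captures columns with many moderately large entries, and a way to combine these mechanisms.

\section{Preliminaries and Background}\label{sec:prelim}
Throughout, $1\le s\le n$ are integers and
\[
L:=\log(\e n/s).
\]
We write $\|v\|_0$ for the support size of $v$, and $\sigma_s(v)_1$ for its $\ell_1$-distance to the $s$-sparse vectors. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on the parameters $K,\beta,\gamma,\tau,\lambda,\alpha,\mu,\Delta$ of the statement at hand, but never on $m,n,d,s$ or $p$.

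For a random variable $Z$ and $r\ge1$, let $q_Z(r)=\min\{t\ge0:\PP(|Z|>t)\le1/r\}$. Then
\begin{equation}\label{eq:quant}
\PP(|Z|>q_Z(r))\le\frac1r\le\PP(|Z|\ge q_Z(r)),\qquad q_Z(r)\le r^{1/u}\|Z\|_{L^u}\quad(u\ge1).
\end{equation}

\begin{definition}
For real $N\ge s$, the \emph{tail factor} of $Z$ at sparsity $s$ is
\[
\kappa_Z(N)=\max\Big\{1,\ \sup_{s\le r\le N}\frac{q_Z(r)}{\sqrt s\,\log(\e r/s)}\Big\}.
\]
\end{definition}

This is a sub-exponential constant of $Z/\sqrt s$ that only sees tail probabilities between $1/N$ and $1/s$. It is non-decreasing in $N$, and \eqref{eq:quant} gives
\begin{align}
\PP\big(|Z|>\kappa_Z(N)\sqrt s\,t\big)&\le\e^{1-t}/s &&\text{for }1\le t\le\log(\e N/s),\label{eq:tail}\\
\kappa_Z(N)&\le\sqrt{N/s}&&\text{if }\E Z^2\le1.\label{eq:crude}
\end{align}

We use the following known results. The first applies because the robust NSP implies $\|v_T\|_2\le\gamma s^{-1/2}\|v_{T^c}\|_1+\tau\|Av\|_2$ for all $v$ and all $|T|\le s$.

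\begin{proposition}[{\cite[Theorem 4.22]{FR13}}]\label{prop:rec}
Let $A$ have the robust NSP of order $s$ with constants $\gamma,\tau$. If $\|Ax_0-y\|_2\le\varepsilon$ and $\hat x$ minimizes $\|x\|_1$ subject to $\|Ax-y\|_2\le\varepsilon$, then
\[
\|\hat x-x_0\|_2+\frac{\|\hat x-x_0\|_1}{\sqrt s}\lesssim\frac{\sigma_s(x_0)_1}{\sqrt s}+\varepsilon .
\]
\end{proposition}

\begin{proposition}[{\cite[Lemma 2.3 and proof of Corollary 2.5]{LM17}}]\label{prop:vc}
There are absolute constants $C_0,c_0>0$ with the following property. Let $\psi_1,\dots,\psi_m$ be i.i.d., and let $E$ be a subspace of dimension at most $k$ such that $\PP(|\langle\psi_1,z\rangle|>K)\ge\beta$ for all unit $z\in E$. If $m\ge C_0k/\beta^2$, then with probability at least $1-\e^{-c_0\beta^2m}$, every unit $z\in E$ satisfies $|\langle\psi_i,z\rangle|>K$ for at least $\beta m/2$ indices $i$.
\end{proposition}

\begin{proposition}[{\cite[Lemma 10.12]{FR13}}]\label{prop:sets}
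For integers $1\le\ell<N$, there are at least $(N/(4\ell))^{\ell/2}$ subsets of $\{1,\dots,N\}$ of size $\ell$ whose pairwise intersections have fewer than $\ell/2$ elements.
\end{proposition}

\section{Deterministic Dictionaries}\label{sec:dict}

\subsection{Main Results for Deterministic Dictionaries}

\begin{assumption}[Finite variance and a small-ball condition of order $k$]\label{ass:main}
The rows of $\Phi$ are $\varphi_i/\sqrt m$, where $\varphi_1,\dots,\varphi_m$ are independent copies of a random vector $\varphi\in\R^d$ such that:
\begin{enumerate}
\item there are $K,\beta>0$ with $\PP(|\langle\varphi,z\rangle|>K)\ge\beta$ for every unit vector $z$ in the span of at most $k$ columns of $D$;
\item the variables $X_j:=\langle\varphi,d_j\rangle$ satisfy $\E X_j^2\le1$ for $1\le j\le n$.
\end{enumerate}
\end{assumption}

The $X_j$ may be dependent. The assumptions of \cite[Theorem 1]{AK21} imply Assumption~\ref{ass:main} for every $k$, after $\varphi$ is multiplied by a constant.

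\begin{theorem}\label{thm:main}
There is $C=C(K,\beta,\gamma,\tau)$ such that the following holds. Let $D$ have the robust NSP of order $s$ with constants $\gamma,\tau$, and let Assumption~\ref{ass:main} hold with $k\ge Cs$. If
\begin{equation}\label{eq:m}
m\ge C\kappa\,s\log(\e n/s),\qquad\text{where }\ \kappa:=\max_{j\le n}\kappa_{X_j}(2n/\beta),
\end{equation}
then with probability at least $1-\e^{-\beta^2m/2048}$, the matrix $\Phi D$ has the robust NSP of order $s$ with constants $\gamma$ and $64\tau/(\beta K)$. On the same event, for all $x_0$, $z_0=Dx_0$ and $y$ with $\|y-\Phi z_0\|_2\le\varepsilon$, every solution of \eqref{eq:synth} satisfies
\[
\|\hat x-x_0\|_2+\|\hat z-z_0\|_2\lesssim\frac{\sigma_s(x_0)_1}{\sqrt s}+\varepsilon .
\]
\end{theorem}

Under moment assumptions, condition \eqref{eq:m} becomes explicit.

\begin{corollary}\label{cor:moments}
In the setting of Theorem~\ref{thm:main}, let $p\ge2$ and $\alpha\ge0$, and assume that $\|X_j\|_{L^u}\le\lambda u^\alpha$ for all $j$ and $2\le u\le p$. Then \eqref{eq:m} holds as soon as
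\begin{equation}\label{eq:mp}
m\gtrsim s\log(\e n/s)+\sqrt s\,p^\alpha n^{1/p}.
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] if $p\asymp L$, then $m\gtrsim sL+\sqrt s\,L^\alpha$ suffices;
\item[(b)] if $n\ge2$, $\alpha=1/2$ and $p\ge p_*:=2\log n/\log(sL)$, then $m\gtrsim sL$ suffices.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (a) contains \eqref{eq:AK}, and is of smaller order when $\alpha>1$ and $s=o(L^{2\alpha-2})$. For $n\ge3$ we have $p_*\le2\log n/\log\log n$ for every $s$, so part (b) shows that the counterexample of \cite{LM17} has the correct order. Taking $D=I$ and $p=\max\{2,\log n\}$ in \eqref{eq:mp} also recovers \cite[Theorem A]{LM17} up to constants, with an exponentially small failure probability. That theorem is not covered by \cite{AK21}, whose small-ball condition is stronger.
\end{remark}

\subsection{Main Technical Result: A Lower Bound on Compressible Signals}
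Theorem~\ref{thm:main} follows from an estimate that needs no null space property of $D$.

\begin{theorem}\label{thm:tech}
For every $\Lambda>0$ there is $C=C(K,\beta,\Lambda)$ such that the following holds. If Assumption~\ref{ass:main} holds with $k\ge Cs$ and $m$ satisfies \eqref{eq:m}, then with probability at least $1-\e^{-\beta^2m/2048}$,
\[
\frac1m\sum_{i=1}^m|\langle\varphi_i,Dv\rangle|\ge\frac{\beta K}{64}\|Dv\|_2
\qquad\text{whenever }\|v\|_1\le\Lambda\sqrt s\,\|Dv\|_2 .
\]
\end{theorem}

\section{Matrices With Independent Entries}\label{sec:iid}
We now take $D=I$ and show that the tail factor also governs the failure of recovery. The lower bounds transfer, with $d$ in place of $n$, to every dictionary that contains the standard basis, since $\Phi$ is then a column submatrix of $\Phi D$.

\subsection{Main Results for Independent Entries}

\begin{assumption}[I.i.d.\ entries with finite variance]\label{ass:iid}
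The entries of $A\in\R^{m\times n}$ are independent copies of $\xi$, where $\E\xi=0$, $\E\xi^2=1$ and $\E|\xi|\ge\mu>0$.
\end{assumption}

The law of $\xi$ may depend on $n$ and $s$. Let $m_\xi(n,s)$ be the least $m$ for which $A$ has the NSP of order $s$ with probability at least $1/2$. For $a>0$, put
\[
\mm_a(n,s)=s\log(\e n/s)\,\inf_{s\le N\le n}\e^{an/N}\kappa_\xi(N).
\]
The exponential factor is the price of using only the rows that have no entry larger than $q_\xi(N)$ in modulus.

\begin{theorem}\label{thm:iid}
There are $c,C>0$, depending only on $\mu$, such that under Assumption~\ref{ass:iid} and for $2\le s\le n$:
\begin{enumerate}
\item[(a)] if $m\ge C\,\mm_2(n,s)$, then $A$ has the NSP of order $s$ with probability at least $0.9$;
\item[(b)] if $m\le c\,\mm_{1/12}(n,s)$, then $A$ has the NSP of order $s$ with probability at most $0.1$.
\end{enumerate}
\end{theorem}

For $n\ge24s$, the monotonicity of $\kappa_\xi$ gives $\mm_2(n/24,s)\le\e^2\,\mm_{1/12}(n,s)$. Hence, for every law,
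\[
\mm_2(n/24,s)\lesssim m_\xi(n,s)\lesssim\mm_2(n,s).
\]
The rescaling of $n$ plays no role in the following two consequences.

\begin{corollary}\label{cor:law}
Let Assumption~\ref{ass:iid} hold and let $2\le s\le n$.
\begin{enumerate}
\item[(a)] If $q_\xi(2r)\le\Delta\max\{1,q_\xi(r)\}$ for some $\Delta\ge1$ and all $r\ge2$, then $m_\xi(n,s)\asymp\kappa_\xi(n)\,sL$.
\item[(b)] For any family of triples $(\xi,n,s)$ with a common $\mu$, we have $m_\xi(n,s)=O(sL)$ if and only if there is a common constant $C'$ such that
\begin{equation}\label{eq:iff}
\PP(|\xi|>C'\sqrt s\,t)\le C'\e^{-t}/s\qquad\text{for }1\le t\le L .
\end{equation}
\end{enumerate}
\end{corollary}

\begin{example}
A normalized Student-$t$ variable with a fixed number $\nu>2$ of degrees of freedom has $q_\xi(r)\asymp r^{1/\nu}$ for $r\ge2$. With constants depending on $\nu$, it follows that
\[
m_\xi(n,s)\asymp s\log(\e n/s)+\sqrt s\,n^{1/\nu}.
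\]
For instance, three degrees of freedom give the Gaussian rate for $s\ge n^{2/3}$. In \cite{AK21}, order $\log(\e n/s)$ degrees of freedom are required.
\end{example}

\begin{example}
Let $\alpha\ge1$, and let $\xi$ be the normalization of a symmetric variable with tails $\exp(-t^{1/\alpha})$. Then $q_\xi(r)\asymp\log^\alpha r$, so $m_\xi(n,s)\gtrsim sL+\sqrt s\,L^\alpha$. For independent copies $\xi_j$ and $u\ge2$, one has $\|\sum a_j\xi_j\|_{L^u}\lesssim\sqrt u\,\|a\|_2+\|\xi\|_{L^u}\|a\|_u$ by \cite{HMO97}, so the hypotheses of \cite{AK21} hold. Thus Corollary~\ref{cor:moments}(a) is optimal under those hypotheses. For $\alpha\le1$ it already gives the Gaussian rate.
\end{example}

\subsection{Optimality of the Moment Conditions}

\begin{corollary}\label{cor:sharp}
For each $\alpha\ge0$ there are $\lambda,\mu>0$ such that the following holds. For all $2\le s\le n$ and $2\le p\le\log n$, there is a law satisfying Assumption~\ref{ass:iid} and $\|\xi\|_{L^u}\le\lambda u^\alpha$ for $2\le u\le p$, for which
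\[
m_\xi(n,s)\asymp s\log(\e n/s)+\sqrt s\,p^\alpha n^{1/p}.
\]
If $\alpha=1/2$ and $p=(1-\delta)p_*\ge2$ with $\delta\in(0,1)$ fixed, then $m_\xi(n,s)/(sL)\to\infty$ as $n\to\infty$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:tech}}
For an integer $\ell\ge s$, define the truncated square
\[
H(x)=\min\{x^2,\sqrt\ell\,|x|\}.
\]
We first bound the average of $H$ over a column. It is essential that the exponent below is linear, and not quadratic, in $1/\kappa$.

\begin{lemma}\label{lem:col}
Let $\kappa\ge1$. Let $Z_1,\dots,Z_m$ be independent copies of $Z$, where $\E Z^2\le1$ and $\PP(|Z|>\kappa\sqrt s\,t)\le\e^{1-t}/s$ for all $t\ge1$. Then
\[
\PP\Big(\sum_{i=1}^mH(Z_i)>3m\Big)\le\exp\Big(-\frac m{8\kappa\ell}\Big).
\]
\end{lemma}

\begin{proof}
Put $Y=|Z|/(\kappa\sqrt s)$, so that $\E Y^2\le1/s$. We bound $(\e^{Y/4}-1)^2$ by $Y^2/10$ if $Y\le1$, and by $\e^{Y/2}$ otherwise. This gives
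\[
\E(\e^{Y/4}-1)^2\le\frac1{10s}+\sqrt\e\,\PP(Y>1)+\frac12\int_1^\infty\e^{t/2}\,\PP(Y>t)\,dt\le\frac1{10s}+\frac{2\sqrt\e}s\le\frac4s .
\]
Let $a=1/(8\kappa\ell)$ and $\theta=\frac18\sqrt{s/\ell}$. Then $aH(Z)\le\theta Y$, and $\e^{\theta Y}-1\le4\theta(\e^{Y/4}-1)$ by convexity. By the Cauchy--Schwarz inequality,
\[
\E\big[H(Z)\e^{aH(Z)}\big]\le\E Z^2+\sqrt\ell\,\E\big[|Z|(\e^{\theta Y}-1)\big]\le1+\sqrt\ell\cdot\frac{8\theta}{\sqrt s}=2 .
\]
Since $\e^x\le1+x\e^x$, we obtain $\E\e^{aH(Z)}\le\e^{2a}$. Markov's inequality bounds the probability in question by $\e^{2am-3am}$.
\end{proof}

The next lemma is a deterministic sparsification statement.

\begin{lemma}\label{lem:maurey}
Let $A\in\R^{m\times n}$ and $J\subset\{1,\dots,n\}$ satisfy $\sum_iH(A_{ij})\le3m$ for all $j\notin J$. Assume that $\|d_j\|_2\le\rho$ for all $j$. Then for every $v\in\R^n$ there is $u\in\R^n$ with
\[
\|u\|_0\le|J|+4\ell,\qquad\|D(u-v)\|_2\le\frac{2\rho\|v\|_1}{\sqrt\ell},\qquad\frac1m\|A(u-v)\|_1\le\frac{32\|v\|_1}{\sqrt\ell}.
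\]
\end{lemma}

\begin{proof}
We may assume that $\|v\|_1=1$. If $j\in J$ or $v_j=0$, set $u_j=v_j$. Otherwise set $u_j=\delta_jv_j/\pi_j$, where the $\delta_j$ are independent Bernoulli variables with means $\pi_j=\min\{1,\ell|v_j|\}$. The coordinates of $\eta=u-v$ are independent and centered, they vanish on $J$, and
\[
\E\eta_j^2\le|v_j|/\ell,\qquad\E|\eta_j|\le2|v_j| .
\]
In particular $\E\sum_j\delta_j\le\ell$ and $\E\|D\eta\|_2^2\le\rho^2/\ell$.

Write $A=A'+A''$, where $A'$ keeps the entries of modulus at most $\sqrt\ell$. For $j\notin J$ we have $\sum_i(A'_{ij})^2\le3m$ and $\sum_i|A''_{ij}|\le3m/\sqrt\ell$. Therefore
\[
\frac1m\E\|A\eta\|_1\le\Big(\frac1m\E\|A'\eta\|_2^2\Big)^{1/2}+\frac1m\E\|A''\eta\|_1\le\frac{\sqrt3+6}{\sqrt\ell}\le\frac8{\sqrt\ell}.
\]
By Markov's inequality, each of the three claimed bounds fails with probability at most $1/4$. Some realization of $u$ satisfies all of them.
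\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Assumption~\ref{ass:main} gives $\beta K^2\|d_j\|_2^2\le\E X_j^2\le1$, so $\|d_j\|_2\le\rho:=1/(K\sqrt\beta)$. Let $\ell\ge s$ be the least integer with
\[
2\rho\Lambda\sqrt{s/\ell}\le1/2\qquad\text{and}\qquad32\Lambda\sqrt{s/\ell}\le\beta K/16 .
\]
The ratio $\ell/s$ is bounded in terms of $K,\beta,\Lambda$. For $C$ large enough we thus have $k\ge5\ell$ and $m\ge16\kappa\ell L$.

\emph{Step 1: discarding rows.} Let $N=2n/\beta$, and let $G$ be the event that $|X_j|\le q_{X_j}(N)$ for all $j$. Then $\PP(G^c)\le\beta/2$, so $\psi=\varphi\one_G$ satisfies the small-ball condition with constants $K$ and $\beta/2$. Each $Z=\langle\psi,d_j\rangle$ satisfies the hypotheses of Lemma~\ref{lem:col}. Indeed, the tail bound follows from \eqref{eq:tail} for $t\le\log(\e N/s)$. For larger $t$ the probability is zero, because $|Z|\le q_{X_j}(N)\le\kappa\sqrt s\log(\e N/s)$.

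Define $\psi_i$ from $\varphi_i$ in the same way, and put $A_{ij}=\langle\psi_i,d_j\rangle$. Let
\[
S=\{v:\|Dv\|_2=1,\ \|v\|_1\le\Lambda\sqrt s\},\qquad F=\inf_{v\in S}\frac1m\sum_{i=1}^m\min\{|(Av)_i|,K\}.
\]
We may assume that $S\neq\emptyset$. Since $|(Av)_i|\le|\langle\varphi_i,Dv\rangle|$, it suffices to show that $F\ge\beta K/64$ with the stated probability.

\emph{Step 2: a bound with probability $1/2$.} Let $J=\{j:\sum_iH(A_{ij})>3m\}$. By Lemma~\ref{lem:col}, $\E|J|\le n\e^{-2L}\le s/4$. Hence $|J|\le s$ with probability at least $3/4$.

Let $k_0=\min\{n,5\ell\}$. Apply Proposition~\ref{prop:vc} to each of the at most $\binom n{k_0}\le\e^{k_0L}$ subspaces spanned by $k_0$ columns of $D$. For $C$ large enough, with probability at least $3/4$, every unit vector $z$ in any of these subspaces satisfies $|\langle\psi_i,z\rangle|>K$ for at least $\beta m/4$ indices.

Suppose that both events occur. Given $v\in S$, take $u$ from Lemma~\ref{lem:maurey}. Then $\|u\|_0\le k_0$ and $\|Du\|_2\ge1/2$, so
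\[
\frac1m\sum_i\min\{|(Av)_i|,K\}\ge\frac1m\sum_i\min\{|(Au)_i|,K\}-\frac1m\|A(u-v)\|_1\ge\frac{\beta K}8-\frac{\beta K}{16}.
\]
Since $F\ge0$ always, it follows that $\E F\ge\beta K/32$.

\emph{Step 3: concentration.} Changing one row changes $F$ by at most $K/m$. The bounded differences inequality gives $\PP(F<\beta K/64)\le\exp(-2m(\beta/64)^2)=\e^{-\beta^2m/2048}$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:moments}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work on the event of Theorem~\ref{thm:tech} with $\Lambda=2\tau/\gamma$, and use that $\|\Phi z\|_2\ge\frac1m\sum_i|\langle\varphi_i,z\rangle|$. If $v\in S_\gamma$, then $\|v\|_1\le(1+1/\gamma)\sqrt s\le\Lambda\sqrt s\,\|Dv\|_2$. Hence $\|\Phi Dv\|_2\ge\beta K/(64\tau)$, which is the robust NSP.

Next, every $v\in\R^n$ satisfies
\[
\|Dv\|_2\le\frac{64}{\beta K}\|\Phi Dv\|_2+\frac{\|v\|_1}{\Lambda\sqrt s},
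\]
since either the last term exceeds $\|Dv\|_2$ or Theorem~\ref{thm:tech} applies to $v$. For $v=\hat x-x_0$ we have $Dv=\hat z-z_0$ and $\|\Phi Dv\|_2\le2\varepsilon$. Both error bounds now follow from Proposition~\ref{prop:rec}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Let $N=2n/\beta$ and $L'=\log(\e N/s)\ge L$, and put
\[
P=\frac{p^\alpha s^{1/p}\e^{L'/p}}{L'}=\frac{p^\alpha(\e N)^{1/p}}{L'}\lesssim\frac{p^\alpha n^{1/p}}L .
\]
Write $r\in[s,N]$ as $r=s\e^{t-1}$ with $1\le t\le L'$. By \eqref{eq:quant},
\[
q_{X_j}(r)/t\le\lambda u^\alpha s^{1/u}\e^{t/u}/t\qquad\text{for every }u\in[2,p].
\]
If $t\le2$, the choice $u=2$ gives $O(\sqrt s)$. If $t\ge p$, the choice $u=p$ gives at most $\lambda P$, because $\e^{t/p}/t$ increases for $t\ge p$. If $2<t<p$, take $u=t$. The logarithm of $t^{\alpha-1}s^{1/t}$ is convex in $\log t$, so
\[
t^{\alpha-1}s^{1/t}\le\max\{2^{\alpha-1}\sqrt s,\ p^{\alpha-1}s^{1/p}\}\le\max\{2^{\alpha-1}\sqrt s,\ P\},
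\]
where we used $\e^{L'/p}\ge L'/p$. Altogether $\kappa\lesssim1+P/\sqrt s$, that is,
\begin{equation}\label{eq:kappamom}
\kappa sL\lesssim sL+\sqrt s\,p^\alpha n^{1/p}.
\end{equation}

(a) If $p\asymp L$, then $n^{1/p}\lesssim s^{1/p}$. For $p\ge\log s$ we have $p^\alpha s^{1/p}\lesssim L^\alpha$. For $2\le p<\log s$, the same convexity gives $p^\alpha s^{1/p}\le\max\{2^\alpha\sqrt s,\e\log^\alpha s\}\lesssim\sqrt s$.

(b) Since $\log(\e n)\le sL\le n$, we have $\log(sL)\ge1/2$ and
\[
2\le p_*=\frac{2(\log s+L-1)}{\log(sL)}\le6L .
\]
Moreover $n^{1/p_*}=\sqrt{sL}$. Now apply \eqref{eq:kappamom} with $p_*$ in place of $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iid}(a)}
If $\zeta_j$ are i.i.d.\ and symmetric, Jensen's and Khintchine's inequalities give
\begin{equation}\label{eq:khin}
\E\Big|\sum_jw_j\zeta_j\Big|\ge\frac{\E|\zeta_1|}{\sqrt2}\|w\|_2 .
\end{equation}
Choose $N\in[s,n]$ with $\e^{2n/N}\kappa_\xi(N)sL\le2\mm_2(n,s)$. Set $R=q_\xi(N)$ if $N\ge16/\mu^2$, and $R=\infty$ otherwise. Let $\xi'$ have the law of $\xi$ conditioned on $|\xi|\le R$. Then $|\xi'|$ is stochastically dominated by $|\xi|$, so $\E(\xi')^2\le1$.

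We check the small-ball condition for vectors with i.i.d.\ coordinates $\xi_j'$. Tildes denote independent copies. By the Cauchy--Schwarz inequality,
\[
\E|\xi'-\tilde\xi'|\ge\E|\xi-\tilde\xi|-\sqrt2\sqrt{2\PP(|\xi|>R)}\ge\mu/2 .
\]
For a unit vector $w$, the sum $W=\sum_jw_j(\xi_j'-\tilde\xi_j')$ therefore satisfies $\E|W|\ge\mu/3$ by \eqref{eq:khin}, and $\E W^2\le2$. The Paley--Zygmund inequality gives $\PP(|W|>\mu/6)\ge\mu^2/72$. So Assumption~\ref{ass:main} holds for $D=I$ and all $k$, with $K=\mu/12$ and $\beta=\mu^2/144$.

Keep the rows of $A$ whose entries all have modulus at most $R$. If $R<\infty$, each row is kept with probability at least $(1-1/N)^n\ge\e^{-2n/N}$. In this case $q_{\xi'}(r)\le q_\xi(\min\{r,N\})$, so $\kappa_{\xi'}(2n/\beta)\le\kappa_\xi(N)$. If $R=\infty$, all rows are kept, and $\kappa_{\xi'}(2n/\beta)\le\sqrt{2n/\beta}\lesssim\e^{2n/N}$.

In both cases, the number of kept rows is binomial with mean $\gtrsim C\kappa_{\xi'}(2n/\beta)sL$. For large $C$, it exceeds half of its mean with probability at least $0.95$. Given the set of kept rows, their entries are independent copies of $\xi'$. By Theorem~\ref{thm:main} with $D=I$, $\gamma=1/2$ and $\tau=1$, they then form a matrix with the NSP with probability at least $0.95$. Adding rows preserves the NSP. \qed

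\subsection{Construction of Kernel Vectors}
Let Assumption~\ref{ass:iid} hold and let $s\ge2$. We call $v\ne0$ an \emph{obstruction} if
\[
\|v_T\|_1-\|v_{T^c}\|_1\ge\tfrac15\sqrt s\,\|v\|_2\qquad\text{for some }|T|\le s .
\]
An obstruction in the kernel violates the NSP with a margin. We first construct obstructions from the moderate part of the tail. In Section~\ref{sec:lower}, the margin will pay for additional rows that contain a very large entry.

The first lemma is used to correct small Euclidean errors.

\begin{lemma}\label{lem:corr}
Let $B$ be an $m\times N$ matrix of independent copies of $\xi$. With probability at least $1-24\mu^{-1}\sqrt{m/N}$, every $y\in\R^m$ can be written as $y=Bz$ with
\[
\|z\|_1\le\frac6\mu\|y\|_2,\qquad\|z\|_2\le\frac6{\mu\sqrt N}\|y\|_2 .
\]
\end{lemma}

\begin{proof}
Let $b_j$ be the columns of $B$. For unit $w$, symmetrization and \eqref{eq:khin} give $\E|\langle b_1,w\rangle|\ge\mu/3$. By symmetrization and contraction, with Rademacher signs $\epsilon_j$,
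\[
\E\sup_{\|w\|_2=1}\Big|\frac1N\|B^Tw\|_1-\E|\langle b_1,w\rangle|\Big|\le\frac4N\E\Big\|\sum_j\epsilon_jb_j\Big\|_2\le4\sqrt{m/N}.
\]
With the stated probability, $\|B^Tw\|_1\ge\frac{\mu N}6\|w\|_2$ for all $w$. The left side is the support function of $B[-1,1]^N$. Hence every $y$ has a preimage $z$ with $\|z\|_\infty\le6\|y\|_2/(\mu N)$.
\end{proof}

The second lemma reweights the law of a column so that its mean becomes a prescribed vector. The rows are split into blocks, and at most one large entry is planted in each block. This keeps the second moment of the density small.

\begin{lemma}\label{lem:tilt}
Let $r\ge s$ and $R\ge16\sqrt s$ satisfy $\PP(\xi\ge R)\ge1/(2r)$. Let $m\ge1$, let $b\in\R^m$ consist of independent copies of $\xi$, and put $k=\lceil32m/(\sqrt sR)\rceil$. For every $y\in[0,\infty)^m$ with
\begin{equation}\label{eq:y}
\|y\|_\infty\le sR/8,\qquad\|y\|_2\le2\sqrt{ms},
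\end{equation}
there is a function $f=f(b)\ge0$ such that
\[
\E f=1,\qquad\E[fb]=\frac8sy,\qquad\E f^2\le\Big(\frac{\e r}s\Big)^k,\qquad\E\big[f^2\|b\|_2^2\big]\le10m\Big(\frac rs\Big)^2\E f^2 .
\]
\end{lemma}

\begin{proof}
Let $h(x)=\one_{x\ge R}/\PP(\xi\ge R)$. Then $0\le h\le2r$, $\E h(\xi)=1$, and $\bar R:=\E[\xi h(\xi)]\ge R$. Put $\pi_i=8y_i/(s\bar R)\in[0,1]$. By \eqref{eq:y},
\[
\|\pi\|_2^2\le\frac{256m}{sR^2},\qquad\|\pi\|_1\le\frac{16m}{\sqrt sR}\le\frac k2 .
\]
Start with the singletons of $\{1,\dots,m\}$, and merge two blocks whenever their total $\pi$-mass is at most $1$. At the end, either one block remains or the average mass of a block exceeds $1/2$. Allowing empty blocks, we obtain a partition $I_1,\dots,I_k$ into blocks of mass at most $1$. Define
\[
f_\nu=1+\sum_{i\in I_\nu}\pi_i\big(h(b_i)-1\big)\ge0,\qquad f=\prod_{\nu=1}^kf_\nu .
\]
The factors are independent and have mean $1$. For $i\in I_\nu$, the condition $\E\xi=0$ gives $\E[fb_i]=\E[f_\nu b_i]=\pi_i\bar R=8y_i/s$.

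Next, $\E f_\nu^2\le1+2r\sum_{i\in I_\nu}\pi_i^2$. By the inequality of arithmetic and geometric means,
\[
\E f^2\le\Big(1+\frac{2r\|\pi\|_2^2}k\Big)^k\le\Big(1+\frac{16r}{\sqrt sR}\Big)^k\le\Big(\frac{\e r}s\Big)^k .
\]
Finally, for $i\in I_\nu$ write $f_\nu=g+\pi_i(h(b_i)-1)$. Here $g$ is independent of $b_i$, and $\E g^2\le\E f_\nu^2$. Since $|h-1|\le2r$ and $\E f_\nu^2\ge1$,
\[
\E[f_\nu^2b_i^2]\le2\E g^2+8r^2\pi_i^2\le(2+8r^2\pi_i^2)\,\E f_\nu^2 .
\]
Multiply by the second moments of the other factors, sum over $i$, and use $\|\pi\|_2^2\le m/s^2$.
\end{proof}

We measure the moderate part of the tail by
\[
N_0=s(n/s)^{1/10},\qquad\kappa_0=\kappa_\xi(N_0).
\]
By \eqref{eq:crude}, $\kappa_0\le(n/s)^{1/20}$.

\begin{proposition}\label{prop:obs}
There is $n_0=n_0(\mu)\ge12$ such that the following holds for $n\ge n_0s$. Let $B$ be an $m\times\lfloor n/3\rfloor$ matrix of independent copies of $\xi$, where $0\le m\le\kappa_0sL/640$. Then $\ker B$ contains an obstruction with probability at least $0.99$.
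\end{proposition}

\begin{proof}
The case $m=0$ is trivial. Below, $o(1)$ denotes a quantity bounded by a function of $\mu$ and $n/s$ that tends to $0$ as $n/s\to\infty$.

\emph{Case 1: $\kappa_0\le32$.} Here $m\le sL/20$. Let $\ell=\lfloor s/2\rfloor\ge s/3$ and $Q=\{z:\|z\|_1\le\ell,\ \|z\|_\infty\le1\}$. For large $n/s$, Proposition~\ref{prop:sets} provides at least
\[
(n/(8s))^{s/6}\ge\e^{sL/7}>9^m
\]
sets $S$ of $\ell$ column indices, and all the points $B\one_S$ lie in $BQ$. The set $BQ$ is the unit ball of a normed space of dimension at most $m$. By comparison of volumes, it contains at most $9^m$ points with mutual distances above $1/4$. Hence there are two different sets $S,S'$ in the family and $z\in Q/4$ such that
\[
v=\one_S-\one_{S'}-z\in\ker B .
\]
For $T=S\cup S'$ we have $\|v_T\|_1-\|v_{T^c}\|_1\ge|S\triangle S'|-\|z\|_1\ge3\ell/4$. Also $\|v\|_2\le\sqrt{2\ell}+\sqrt\ell/4\le2\sqrt\ell$. Since $\frac38\sqrt\ell\ge\frac15\sqrt s$, the vector $v$ is an obstruction.

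\emph{Case 2: $\kappa_0>32$.} Choose $r\in[s,N_0]$ such that $R:=q_\xi(r)\ge\frac12\kappa_0\sqrt s\log(\e r/s)$. Then $R\ge16\sqrt s$ and
\begin{equation}\label{eq:ratio}
\frac m{\sqrt sR}\le\frac L{320\log(\e r/s)} .
\end{equation}
By \eqref{eq:quant}, after replacing $B$ with $-B$ if necessary, $\PP(\xi\ge R)\ge1/(2r)$. By \eqref{eq:ratio}, the integer $k$ of Lemma~\ref{lem:tilt} satisfies
\begin{equation}\label{eq:cost}
(\e r/s)^k\le(\e r/s)\,\e^{L/10}\lesssim(n/s)^{1/5}.
\end{equation}
We use three disjoint groups of $n_1=\lfloor n/9\rfloor$ columns.

The first group contains $\lfloor n_1/s\rfloor$ disjoint sets $T$ of size $s$. For each of them, $y=B\one_T$ has independent coordinates with second moment $s$. By Chebyshev's inequality and \eqref{eq:ratio},
\[
\PP(\|y\|_\infty\le sR/8)\ge\Big(1-\frac{64}{sR^2}\Big)^m\ge\exp\Big(-\frac{128m}{sR^2}\Big)\ge\e^{-L/2}.
\]
Conditioning on this event does not increase $\E y_i^2$. By Markov's inequality, \eqref{eq:y} therefore holds with probability at least $\frac34\e^{-L/2}\asymp\sqrt{s/n}$. These trials are independent. With probability $1-o(1)$, some $T$ satisfies \eqref{eq:y}. Condition on the first group, and fix such a set $T$ and its vector $y$.

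Apply Lemma~\ref{lem:tilt} to the positive and negative parts of $y$, obtaining $f^+$ and $f^-$. For the columns $b_j$ of the second group, set
\[
z_j=\frac s{8n_1}\big(f^+(b_j)-f^-(b_j)\big),
\]
and set $z_j=0$ elsewhere. Then $Bz$ is a sum of independent vectors and $\E Bz=y$. Lemma~\ref{lem:tilt}, the bound \eqref{eq:cost}, and $m\le sL(n/s)^{1/20}$ give
\begin{align*}
\E\|z\|_2^2&\lesssim\frac{s^2}n\Big(\frac ns\Big)^{1/5}=s\cdot o(1),\\
\E\|Bz-y\|_2^2&\lesssim\frac{s^2m}n\Big(\frac ns\Big)^{2/5}\le s^2L\Big(\frac ns\Big)^{-11/20}=s^2\cdot o(1).
\end{align*}
Moreover, $\|z\|_1\le\frac s{8n_1}\sum_j(f^++f^-)(b_j)$, and this upper bound has mean $s/4$ and variance $s\cdot o(1)$. Thus, with probability $1-o(1)$,
\[
\|z\|_1\le(\tfrac14+o(1))s,\qquad\|z\|_2\le o(1)\sqrt s,\qquad\|Bz-y\|_2\le o(1)s .
\]

Since $m/n_1=o(1)$, the conclusion of Lemma~\ref{lem:corr} holds for the third group with probability $1-o(1)$. It yields $z'$, supported on that group, with $Bz'=y-Bz$, $\|z'\|_1\le o(1)s$ and $\|z'\|_2\le o(1)\sqrt s$. The vector $v=\one_T-z-z'$ lies in $\ker B$ and satisfies
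\[
\|v_T\|_1-\|v_{T^c}\|_1\ge(\tfrac34-o(1))s,\qquad\|v\|_2\le(1+o(1))\sqrt s .
\]
For $n_0$ large enough, it is an obstruction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iid}(b)}\label{sec:lower}
Write $\mm_{1/12}(n,s)=\kappa_*sL$, and let $m\le c\kappa_*sL$. Taking $N=n$ and $N=s$ in the infimum and using \eqref{eq:crude}, we get
\begin{equation}\label{eq:kstar}
\kappa_*\le\e^{1/12}\sqrt{n/s},\qquad\kappa_*\le\e^{n/(12s)} .
\end{equation}
Since $L\le2\sqrt{n/s}$, this implies $m\le3cn$. If $n<n_0s$, then $m<s$ for small $c$. In that case $\ker A$ contains a nonzero $s$-sparse vector and the NSP fails. From now on, let $n\ge n_0s$.

Choose disjoint sets $J_1,J_2,J_3$ of $\lfloor n/3\rfloor\ge n/4$ columns each. Let $M_i=\max_{j\in J_1}|A_{ij}|$, and let $j(i)$ be the first index attaining this maximum. Put
\[
R_0=\kappa_0\sqrt s\,L,\qquad\bar M_i=\max\{R_0,M_i\},\qquad\Gamma=\kappa_*\sqrt s\,L/10 .
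\]

\emph{Step 1: the row maxima.} We claim that
\begin{equation}\label{eq:negmom}
\E\bar M_i^{-2}\le4\Gamma^{-2}.
\end{equation}
For $r\ge N_0$ we have $\log(\e r/s)\ge L/10$. Hence, for $s\le N\le n$,
\[
\kappa_*\e^{-n/(12N)}\le\kappa_\xi(N)\le\frac{10}{\sqrt s\,L}\max\{R_0,q_\xi(N)\}.
\]
For $1\le t\le n/s$, the event $\bar M_i<\Gamma\e^{-t/12}$ therefore implies $M_i<q_\xi(n/t)$. By \eqref{eq:quant}, its probability is at most $(1-t/n)^{n/4}\le\e^{-t/4}$. For $t>n/s$ the event is empty, since then $\Gamma\e^{-t/12}\le R_0$ by \eqref{eq:kstar}. Thus $\PP(\Gamma/\bar M_i>x)\le x^{-3}$ for all $x\ge\e^{1/12}$. Integration gives $\E(\Gamma/\bar M_i)^2\le\e^{1/6}+2\le4$, as claimed.

\emph{Step 2: rows without a large entry.} Let $I=\{i:M_i\le R_0\}$. By \eqref{eq:negmom},
\[
\E|I|\le mR_0\,\E\bar M_1^{-1}\le2mR_0/\Gamma\le20c\,\kappa_0sL .
\]
For small $c$, we have $|I|\le\kappa_0sL/640$ with probability at least $0.99$. The set $I$ is independent of the columns in $J_2$. Let $\mathcal E_1$ be the event that the kernel of the submatrix $A_{I,J_2}$ contains an obstruction. Proposition~\ref{prop:obs} gives $\PP(\mathcal E_1)\ge0.98$.

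Let $\mathcal E_2$ be the event of Lemma~\ref{lem:corr} for the columns in $J_3$, with all $m$ rows. As $m\le3cn$, we have $\PP(\mathcal E_2)\ge0.99$ for small $c$.

\emph{Step 3: the remaining rows.} Condition on the $\sigma$-field $\mathcal F$ generated by the columns in $J_1$ and by $A_{I,J_2}$. On $\mathcal E_1$, fix an obstruction $v\in\ker A_{I,J_2}$ with $\|v\|_2=1$ and its set $T\subset J_2$, and extend $v$ by zeros. The vector $y=Av$ vanishes on $I$. Its other coordinates are conditionally independent and centered, with variance $1$. With $e_j$ denoting the standard basis vectors, set
\[
z=\sum_{i\notin I}\frac{y_i}{A_{i,j(i)}}\,e_{j(i)} .
\]
The indices $j(i)$ need not be distinct. For every row $l$,
\[
(Az-y)_l=\sum_{i\notin I,\ i\ne l}\frac{A_{l,j(i)}}{A_{i,j(i)}}\,y_i .
\]
It follows that
\[
\E[\|z\|_1\mid\mathcal F]\le U:=\sum_{i=1}^m\frac1{\bar M_i},\qquad
\E[\|Az-y\|_2^2\mid\mathcal F]\le V^2:=\sum_{i=1}^m\sum_{l\ne i}\frac{A_{l,j(i)}^2}{\bar M_i^2}.
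\]
For $l\ne i$, row $l$ is independent of $(j(i),\bar M_i)$. So \eqref{eq:negmom} shows that both $\E U$ and $\E V$ are at most $2m/\Gamma\le20c\sqrt s$.

On $\mathcal E_2$ there is $z'$, supported on $J_3$, with $Az'=Az-y$ and $\|z'\|_1\le\frac6\mu\|Az-y\|_2$. The vector $w=v-z+z'$ is a nonzero element of $\ker A$, and
\[
\|w_T\|_1-\|w_{T^c}\|_1\ge\frac{\sqrt s}5-\|z\|_1-\frac6\mu\|Az-y\|_2 .
\]
If $A$ has the NSP, the right side must be negative. By Markov's inequality, this has conditional probability at most $5(U+6V/\mu)/\sqrt s$, a bound that does not depend on the choice of $v$. Taking expectations,
\[
\PP(A\text{ has the NSP of order }s)\le0.02+0.01+100c\,(1+6/\mu)\le0.1
\]
for small $c=c(\mu)$. \qed

\subsection{Proofs of Corollaries \ref{cor:law} and \ref{cor:sharp}}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
(a) The choice $N=n$ gives $\mm_2\le\e^2\kappa_\xi(n)sL$. The hypothesis implies $\kappa_\xi(2N)\le\Delta\kappa_\xi(N)$ for $N\ge s$. Hence, for $s\le N\le n$,
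\[
\kappa_\xi(n)\le\Delta^{\lceil\log_2(n/N)\rceil}\kappa_\xi(N)\lesssim\e^{n/(12N)}\kappa_\xi(N).
\]
Thus $\mm_{1/12}\gtrsim\kappa_\xi(n)sL$, and Theorem~\ref{thm:iid} applies.

(b) Suppose that $m_\xi=O(sL)$. By Theorem~\ref{thm:iid}(b), there is $N\in[s,n]$ with $n/N=O(1)$ and $\kappa_\xi(N)=O(1)$. For $t\le\log(\e N/s)$, the bound \eqref{eq:iff} follows from \eqref{eq:tail}. For $\log(\e N/s)<t\le L$, we have
\[
\PP(|\xi|>\kappa_\xi(N)\sqrt s\,t)\le1/N\le(n/N)\,\e^{1-t}/s .
\]
Conversely, assume \eqref{eq:iff}, where we may take $C'\ge\e$. For $s\le r\le n/C'$, the choice $t=\log(C'r/s)$ gives $q_\xi(r)\le C'\sqrt s\log(C'r/s)$. So $N=\max\{s,n/C'\}$ satisfies $\kappa_\xi(N)\le C'\log C'$ and $n/N\le C'$. Hence $\mm_2=O(sL)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Let $U$ be uniform on $(0,1)$ and let $\epsilon$ be an independent random sign. Define
\[
\eta=p^\alpha n^{1/p}\min\{1,(nU)^{-1}\},\qquad\xi=\frac{\epsilon(1+\eta)}{\|1+\eta\|_{L^2}} .
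\]
For $2\le u\le p\le\log n$, we have $\E\min\{1,(nU)^{-1}\}^u\le2/n$. Therefore
\[
\|\eta\|_{L^u}\le\sqrt2\,p^\alpha n^{1/p-1/u}\le\sqrt2\,u^\alpha(p/u)^\alpha\e^{1-p/u}\lesssim u^\alpha .
\]
In particular $\|1+\eta\|_{L^2}\asymp1$. So $\xi$ satisfies Assumption~\ref{ass:iid} and the moment bounds, with $\lambda$ and $\mu$ depending only on $\alpha$.

For $r\ge2$ we have $q_\eta(r)=p^\alpha n^{1/p}\min\{1,r/n\}$, so $q_\xi(2r)\le2q_\xi(r)$. By Corollary~\ref{cor:law}(a),
\[
m_\xi(n,s)\asymp\kappa_\xi(n)sL\ge\max\{sL,\sqrt s\,q_\xi(n)\}\gtrsim sL+\sqrt s\,p^\alpha n^{1/p}.
\]
The reverse bound is \eqref{eq:kappamom}.

Finally, let $\alpha=1/2$ and $p=(1-\delta)p_*$. Since $sL\ge\log n$, we have $p\le\log n$ for large $n$. Moreover $n^{1/p}\ge(sL)^{(1+\delta)/2}$ and $p\ge(1-\delta)L/\log(sL)$. Hence
\[
\frac{\sqrt{sp}\;n^{1/p}}{sL}\ge(sL)^{\delta/2}\sqrt{\frac{1-\delta}{\log(sL)}}\longrightarrow\infty .\qedhere
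\]
\end{proof}

\section{Outlook}
We determined the order of the number of measurements required under a $p$-th moment assumption. For i.i.d.\ entries, we also showed that the tail factor governs the sample complexity of each individual law.

Some questions remain. For laws with irregular quantiles, the bounds in Theorem~\ref{thm:iid} agree only after a constant rescaling of $n$, and an exact order in that case would be of interest. Our converse needs $s\ge2$ and independent entries. Laws with infinite variance, and structured measurements without a uniform small-ball condition, are not covered.

\end{document}
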